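\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\fvd}{\mathit{FVD}}

\title{A Simple Optimal Algorithm for Geodesic Farthest-Point\\ Voronoi Diagrams in Simple Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang [SoCG 2021] proved that the geodesic farthest-point Voronoi diagram of $m$ sites in a simple polygon with $n$ vertices can be computed deterministically in $O(n+m\log m)$ time and $O(n+m)$ space, which is optimal. The core of his proof is a logarithmic-time search for the point equidistant from three sites. We give a shorter proof without this search. We follow the Voronoi edges arc by arc, and use the priority queue only once per batch of logarithmically many steps. Batches of the same size also yield the diagram on the polygon boundary. We need no tentative prune-and-search, no algorithm for the geodesic center, and no earlier algorithm for geodesic Voronoi diagrams.
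\end{abstract}

\section{Introduction}

Consider a set $S$ of $m$ point {\em sites} in a simple polygon $P$ with $n$ vertices, and measure distances by shortest paths in $P$. The {\em geodesic farthest-point Voronoi diagram} groups the points of $P$ by their farthest site. It has size $O(n+m)$, and computing it takes $\Omega(n+m\log m)$ time in the worst case~\cite{AFW}. Mitchell~\cite{Mit} asked whether this bound can be attained. Wang~\cite{Wang} settled the question with a deterministic algorithm that uses $O(n+m\log m)$ time and $O(n+m)$ space. We give a simpler proof of his theorem, with the same bounds and the same assumptions.

\subsection{Related work}

Aronov, Fortune, and Wilfong~\cite{AFW} construct the diagram in $O((n+m)\log(n+m))$ time. The bound was improved to $O(n\log\log n+m\log m)$ by Oh, Barba, and Ahn~\cite{OBA}, and to $O(n+m\log m+m\log^2n)$ by Oh and Ahn~\cite{OA}. Barba~\cite{Bar} reached the optimal bound in expectation. Recently, Brewer and Wang~\cite{BW} computed an implicit form of the diagram in $O(m\log m+m\log^2n)$ time, after linear-time preprocessing of $P$.

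To our knowledge, \cite{Wang} is the only earlier proof of the optimal deterministic bound. It takes the geodesic center from Ahn et al.~\cite{Ahn} and the diagram on the boundary $\partial P$ from~\cite{OBA}. Both rest on the matrix search of Hershberger and Suri~\cite{HS}. It then finds each Voronoi vertex in $O(\log n)$ time by tentative prune-and-search~\cite{KS}, which requires a long geometric case analysis. Finally, it recovers the edges by a method of~\cite{OA}.

\subsection{Our approach}

We keep the plan of~\cite{AFW}: compute the diagram on $\partial P$, then grow it inwards. The time bound allows $O(1)$ work per polygon vertex and $O(L)$ work per site, where $L\approx\log(n+m)$. We spend the latter on linear scans of length $O(L)$.

A Voronoi edge can be traced at constant cost per arc, but we do not know in advance where it ends. Keeping all traces synchronized costs a priority queue operation per arc, which is too slow. We therefore let each trace run $L$ steps ahead. This wastes at most $L$ steps per edge, and divides the number of queue operations for arcs by $L$.

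On the boundary, we choose about $n/L$ sample points so that every relevant distance function has only $O(L)$ pieces between consecutive samples. Ordinary matrix searching finds the farthest sites of the samples, and linear scans fill in the gaps.

The look-ahead and this choice of samples are our contributions. Several other ingredients are borrowed. The tree structure in Lemma~\ref{lem:tree} is from~\cite{AFW}, and our triangles are the apexed triangles of~\cite{Ahn,OBA}. The use of a separating geodesic, and Observation~\ref{obs:trees}, go back to Suri~\cite{Suri}; see also~\cite{AFW,Ahn}. Matrix searching for farthest neighbors comes from~\cite{SMAWK,HS}. Agarwal, Arge, and Staals~\cite{AAS} sort sites by distance from one end of a diagonal and scan them with a stack to find nearest sites; we adapt this to farthest sites and a geodesic. We prove the versions that we use.

Section~\ref{sec:pre} collects the tools. Section~\ref{sec:algo} proves the theorem from a lemma about the boundary, and Section~\ref{sec:boundary} proves that lemma.

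\section{Preliminaries}\label{sec:pre}

We assume general position as in~\cite{Wang}: each polygon vertex has different distances to different sites, and each point has at most three farthest sites. We work in the real RAM, assume $m\ge2$, and put $L=\lceil\log_2(n+m)\rceil$. Since $\log(n+m)\le\log m+O(n/m)$, we have $mL=O(n+m\log m)$.

We write $\pi(p,q)$ for the {\em geodesic} (shortest path) from $p$ to $q$, and $d(p,q)$ for its length. The points where it turns are its {\em bends}; they are polygon vertices. The {\em anchor} of $q$ is the last bend, or $p$ if there is none. Geodesics are unique, so any two have a connected intersection. The {\em junction} of $\pi(s,p)$ and $\pi(s,q)$ is their last common point. A set is {\em geodesically convex} if it contains the geodesic between any two of its points.

The following facts are standard~\cite{PSR,AFW}. The function $d(s,\cdot)$ is convex along every geodesic. The closed region $\triangle(p,q,r)$ enclosed by the geodesics between $p,q,r$ is their geodesic convex hull. Hence a function that is convex along geodesics attains its maximum over $\triangle(p,q,r)$ at $p$, $q$, or $r$. A geodesic with both ends on $\partial P$ divides $P$ into two closed {\em sides}, which intersect in that geodesic. Each side is the geodesic convex hull of its chain of $\partial P$. Finally, by the triangle inequality at a common point,
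\begin{equation}\label{eq:cross}
\pi(p,q)\cap\pi(p',q')\ne\emptyset\quad\Longrightarrow\quad d(p,q')+d(p',q)\le d(p,q)+d(p',q').
\end{equation}

We use four classical deterministic tools, all with linear space. As usual, a weakly simple polygon is treated as a simple one whose touching parts are infinitesimally apart.
\begin{itemize}
\item[(T1)] After $O(n)$ preprocessing, distances, anchors, and junctions can be found in $O(\log n)$ time, and a geodesic can be listed in additional time linear in its size~\cite{GH,Her}. Ray shooting in $P$, and point location in a polygonal subdivision of size $O(n)$, have the same preprocessing and query times~\cite{GHLST,Kir}.
\item[(T2)] The shortest path tree of a point in a simple polygon, and the division of the polygon edges into intervals with a common anchor, can be computed in linear time~\cite{GHLST,Cha}.
\item[(T3)] The geodesic convex hull of $S$, a weakly simple polygon, can be computed in $O(n+mL)$ time~\cite{GH,Tou}.
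\item[(T4)] A matrix $M$ is {\em totally monotone} if $M(i,j)<M(i,j')$ implies $M(i',j)<M(i',j')$ whenever $i<i'$ and $j<j'$. The leftmost maxima of all rows of such a $k\times l$ matrix can be found with $O(k+l)$ time and entry evaluations~\cite{SMAWK}.
\end{itemize}

Let $F(p)=\max_{s\in S}d(s,p)$. The diagram $\fvd(S)$ is the set of points with at least two farthest sites. It consists of finitely many hyperbolic arcs, possibly straight. If $p$ is neither $s$ nor a polygon vertex, then $d(s,\cdot)$ is continuously differentiable near $p$. Its gradient $\nabla_s(p)$ is the unit direction of the last edge of $\pi(s,p)$.

\begin{observation}\label{obs:basic}
Let $s$ and $t$ be distinct sites.
\begin{enumerate}
\item[(a)] If $d(s,p)=d(t,p)$, then $\nabla_s(p)\ne\nabla_t(p)$. If also $p\in\partial P$, then $d(s,\cdot)-d(t,\cdot)$ changes sign at $p$ along $\partial P$.
\item[(b)] If $s$ is a farthest site of $p$, and $p\in\pi(s,q)\setminus\{q\}$, then $s$ is the only farthest site of $q$.
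\end{enumerate}
\end{observation}
\begin{proof}
(a) If the gradients were equal, the anchor nearer to $p$ would lie on both geodesics and be equidistant from $s$ and $t$. This is impossible for a polygon vertex, and for $s$ or $t$. At a boundary point, both gradients lie in the closed outer half-plane of the polygon edge. Being distinct unit vectors, they have different components along that edge.

(b) We have $d(t,q)\le d(t,p)+d(p,q)\le d(s,q)$. Equality would make both $\pi(s,q)$ and $\pi(t,q)$ end with $\pi(p,q)$, contrary to (a).
\end{proof}

For $p\in\fvd(S)$, let $K(p)$ be the segment or triangle spanned by the gradients of the farthest sites of $p$. We think of $F$ as a height.

\begin{lemma}[cf.~\cite{AFW}]\label{lem:tree}
The function $F$ has a unique minimum point $c$. The diagram is a tree containing $c$, its leaves are its points on $\partial P$, and $F$ strictly decreases along every tree path towards $c$. A point $p\in\fvd(S)$ equals $c$ exactly when $0\in K(p)$. Otherwise, the descending edge at $p$ has direction $-(\nabla_s(p)+\nabla_t(p))$, where $s,t$ are the sites it separates. This direction points strictly into $P$ if $p\in\partial P$.
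\end{lemma}
\begin{proof}
The function $F$ is convex along geodesics and constant on no segment, so $c$ is unique. It has at least two farthest sites, since otherwise a step towards the farthest one would lower $F$.

Near $p\in\fvd(S)$, the function $F$ is the maximum of two or three $C^1$ functions with distinct unit gradients. So the diagram leaves $p$ along those outer normals of the sides of $K(p)$ that point into $P$. (A segment has two sides.)

Suppose $0\notin K(p)$. Exactly one side faces the origin. Its normal has the form $-(\nabla_s+\nabla_t)$, and $F$ decreases along it. The other normals have the form $\nabla_s+\nabla_t$, and $F$ increases along them. If $p\in\partial P$, all gradients lie in the closed outer half-plane, so the first normal points strictly inwards and the others strictly outwards.

Suppose $0\in K(p)$. Then $F$ has no direction of descent, so $p=c$ by convexity. If $c\in\partial P$, one side of $K(c)$ passes through the origin parallel to the polygon edge, and only its normal points inwards.

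Thus the points of degree one are those on $\partial P$, and each point other than $c$ has exactly one descending edge. Descending leads to $c$. There is no cycle, as its highest point would have two descending edges.
\end{proof}

We root the tree at $c$. Its {\em vertices} are the root, the leaves, and the points of degree three, and its {\em edges} are the curves between them. The {\em children} of a vertex are the edges that descend to it. If $c\in\partial P$, we regard the leaf $c$ as joined to the root by an edge of length zero. The root then has two or three children, and every other non-leaf vertex has two. The tree cuts $P$ into {\em cells}, one for each chain of $\partial P$ between consecutive leaves. A cell has a single farthest site, and is bounded by its chain and by two descending paths that start at the ends of the chain.

\section{Computing the farthest Voronoi diagram $\fvd(S)$}\label{sec:algo}

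A {\em piece} is a segment $I$ of a polygon edge, together with a site $s$ and a point $a$ that is the anchor of $x$ in $\pi(s,x)$ for all $x$ interior to $I$. We store $d(s,a)$ with it. The {\em triangle} of the piece is the convex hull of $I$ and $a$. It lies in $P$, and on it $d(s,p)=d(s,a)+|ap|$. We start from the following lemma, proved in Section~\ref{sec:boundary}.

\begin{lemma}\label{lem:boundary}
In $O(n+mL)$ time and $O(n+m)$ space, we can cut $\partial P$ into an ordered list of $O(n+m)$ pieces, such that the site of each piece is farthest from all its points. The site changes at most $2m$ times along the list.
\end{lemma}

The points where the site changes are the leaves. So the tree has $O(m)$ vertices and edges, and each cell receives an ordered list of triangles.

\subsection{Tracing an edge}

\begin{observation}\label{obs:order}
The triangles of a cell have disjoint interiors. Apart from finitely many points, the tree path bounding the cell lies in these interiors, and it visits them in list order, possibly skipping some.
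\end{observation}
\begin{proof}
Let $s$ be the site of the cell. For $p\notin\partial P$, extend the last edge of $\pi(s,p)$ until it first meets $\partial P$, at $\sigma(p)$. Then $p$ is interior to a triangle of the cell exactly when $\sigma(p)$ is interior to its piece. This gives disjointness.

For $p$ on the tree path, $p\sigma(p)$ is a chord of the cell by Observation~\ref{obs:basic}(b). If the chords of distinct points $p,p'$ shared a point $z$, then $\pi(s,z)$ would contain both $p$ and $p'$. One of them would lie on the chord of the other, and so have only one farthest site. Hence the chords are disjoint, and $\sigma$ is strictly monotone along the path.
\end{proof}

Each cell gets two pointers, one for each of its descending paths. They start at the two ends of its list and move inwards. To trace an edge between cells with sites $s$ and $t$, we keep a {\em state} of constant size: a point $p$, the direction $v=-(\nabla_s(p)+\nabla_t(p))$, and the two pointers for this edge, to triangles $\tau$ and $\tau'$. A {\em step} takes constant time and does one of the following.
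\begin{itemize}
\item If $p+\varepsilon v$ is not interior to $\tau$ for small $\varepsilon>0$, advance the pointer to $\tau$. Failing that, apply the same rule to $\tau'$.
\item Otherwise, the bisector of $s$ and $t$ is a known hyperbola in $\tau\cap\tau'$. Follow it in direction $v$, until it reaches the boundary of $\tau\cap\tau'$ or the point where the distance to $s$ is smallest. Update $p$ and $v$.
\end{itemize}
The trace halts if $v=0$ or a list is exhausted. It always stays on the bisector, and its {\em height}, the common distance to $s$ and $t$, strictly decreases along the arcs it draws.

Let $p\ne c$ be on the edge. A side of $\tau$ through $p$ is parallel to $\nabla_s(p)$ or lies on $\partial P$. In both cases $v$ is transversal to it, by Observation~\ref{obs:basic}(a) and Lemma~\ref{lem:tree}. So $v$ points into $\tau$ exactly when the edge does, and likewise for $\tau'$. By Observation~\ref{obs:order}, the pointers stop at the right triangles, and the trace follows the edge to its lower endpoint. There the next edge can take over the pointers of the two cells that continue.

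Call the steps taken until the lower endpoint is reached {\em useful}. Each pointer passes through its list at most once, and each arc but the last of an edge is followed by a pointer move. So there are $O(n+m)$ useful steps in total. A trace does not recognize the lower endpoint, however, and may run past it.

\subsection{The sweep}

An edge is {\em active} if its upper endpoint has been found and its lower endpoint has not. Initially, the active edges are those at the leaves. We keep the active edges in their cyclic order around the tree, each with a saved state whose point lies on the edge. The {\em window} of an active edge is the curve drawn by the next $L$ steps from that state (fewer if the trace halts), including the starting point. Windows are not stored. We recompute one in $O(L)$ time whenever we need it.

A priority queue, keyed by height, holds two kinds of events.
\begin{itemize}
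\item Each active edge has a {\em renewal event} at the end of its window.
\item Two consecutive active edges whose windows meet have a {\em vertex event} at the highest common point.
\end{itemize}
Consecutive edges share a site, so a common point has the same height in both windows. We can therefore find the vertex event in $O(L)$ time by merging the two lists of arcs by height.

We repeatedly extract the highest event, giving vertex events priority in ties. At a renewal event, we output the window and save its final state. At a vertex event $q$, we output $q$ and the two windows down to $q$, and test by Lemma~\ref{lem:tree} whether $q=c$. If so, we trace the remaining active edge, if any, down to $c$, and stop. If not, we replace the two edges by the edge that descends from $q$ between the two outer cells. After each event we update the $O(1)$ events that involve a changed edge.

\begin{lemma}\label{lem:sweep}
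An extracted vertex event is the common lower endpoint of its two edges. The window of an extracted renewal event ends strictly above the lower endpoint of its edge.
\end{lemma}
\begin{proof}
Assume that all earlier events were handled correctly. Let $q$ be a highest vertex not yet found, and let $\rho=F(q)$. Every active edge ends at height at most $\rho$. So all points of its window at height at least $\rho$ lie on the edge itself.

The children of $q$ are active and consecutive. If one of their windows ends above $q$, the queue holds a renewal event higher than $\rho$. Otherwise their windows contain $q$, and the queue holds a vertex event at height at least $\rho$. Thus the extracted event is either a renewal event higher than $\rho$, or a vertex event at height at least $\rho$. In the first case we are done. In the second, the event is a common point of two active edges of the tree, which can only be their lower endpoint.
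\end{proof}

So the sweep outputs exactly $\fvd(S)$. By Lemma~\ref{lem:sweep}, each extracted renewal event moves a saved state forward by $L$ useful steps. Hence there are $O((n+m)/L)$ of them, besides $O(m)$ vertex events. Each event, and the initialization of each edge, takes $O(L+\log m)=O(L)$ time. The total is $O(n+mL)$. Apart from the triangles and the output, we store $O(1)$ words per active edge. Together with Lemma~\ref{lem:boundary}, this proves the theorem.

\begin{theorem}[Wang~\cite{Wang}]
For $m$ sites in a simple polygon with $n$ vertices, a deterministic algorithm computes the geodesic farthest-point Voronoi diagram in $O(n+m\log m)$ time and $O(n+m)$ space.
\end{theorem}

\section{Algorithm for Lemma~\ref{lem:boundary}}\label{sec:boundary}

We split $\partial P$ into two chains and order the relevant sites for each. We then cut the chains into blocks on which distance functions are cheap to list.

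\subsection{Separating and ordering the sites}

We first find two sites $s^*,t^*$ at maximum distance. By convexity, we may look for them among the sites $h_1,\dots,h_k$ on the boundary of the geodesic convex hull, which (T3) lists in order. Put $M(i,j)=d(h_i,h_j)$ for $j\ge i$, and $M(i,j)=j-i$ for $j<i$. This matrix is totally monotone. Indeed, if $j<i'$, then $M(i',j)<M(i',j')$ always holds. If $i<i'\le j<j'$, then $\pi(h_i,h_j)$ meets $\pi(h_{i'},h_{j'})$, and \eqref{eq:cross} gives the implication. So (T4) finds $s^*,t^*$ with $O(m)$ distance queries.

Extend $\pi(s^*,t^*)$ straight at both ends until it meets $\partial P$. This gives a geodesic $\gamma=\pi(u,w)$ on which $u,s^*,t^*,w$ appear in order. Let $U$ and $V$ be the two chains of $\partial P$ from $u$ to $w$, and let $P_U$ and $P_V$ be the corresponding sides of $\gamma$. We treat $U$; the chain $V$ is symmetric. Let $S_V=S\cap P_V$, which we find by point location. It contains $s^*$ and $t^*$.

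\begin{lemma}\label{lem:separate}
Every $x\in U$ has a farthest site in $S_V$.
\end{lemma}
\begin{proof}
We show that $d(x,s)\le\max\{d(x,s^*),d(x,t^*)\}$ for every site $s\in P_U$. The geodesics from $x$ to $s^*$ and $t^*$ cut $P_U$ into $\triangle(x,s^*,t^*)$, a part containing $u$, and a part containing $w$. If $s$ is in the triangle, the claim follows from convexity. If $s$ is in the part containing $u$, then $\pi(t^*,s)$ meets $\pi(x,s^*)$. By \eqref{eq:cross},
\[
d(x,s)+d(t^*,s^*)\le d(x,s^*)+d(t^*,s).
\]
Since $d(t^*,s)\le d(t^*,s^*)$, we get $d(x,s)\le d(x,s^*)$. The last case is symmetric.
\end{proof}

Sort $S_V$ by decreasing distance from $u$, breaking ties arbitrarily.

\begin{lemma}\label{lem:monotone}
Let $s$ precede $t$ in $S_V$, and let $y$ precede $z$ on $U\setminus\{w\}$. If $d(y,s)<d(y,t)$, then $d(z,s)<d(z,t)$.
\end{lemma}
\begin{proof}
Put $\delta=d(\cdot,s)-d(\cdot,t)$, so that $\delta(u)\ge0>\delta(y)$. Suppose $\delta(z)\ge0$. By Observation~\ref{obs:basic}(a), we may move $z$ slightly so that $\delta(z)>0$. The path $\pi(y,s)$ misses $\pi(z,t)$, since otherwise \eqref{eq:cross} gives $\delta(z)\le\delta(y)$. It misses $\pi(u,t)$ for the same reason.

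The side of $\pi(u,z)$ opposite to $y$ contains $V$, hence $P_V$, hence $s$ and $t$. So $\pi(y,s)$ enters $\triangle(u,z,t)$ through $\pi(u,z)$ and cannot leave through the other two geodesics. Thus $s\in\triangle(u,z,t)$. The function $\varphi=d(u,\cdot)+d(z,\cdot)$ is convex along geodesics, and $\varphi(u)=\varphi(z)\le\varphi(t)$. Therefore $\delta(u)+\delta(z)=\varphi(s)-\varphi(t)\le0$, a contradiction.
\end{proof}

\subsection{Cutting the boundary into blocks}

Compute the shortest path trees $T_u$ and $T_w$ from $u$ and $w$ to the polygon vertices. The parent of a vertex is its anchor. A tree path is {\em vertical} if it joins a node to an ancestor.

\begin{observation}\label{obs:trees}
If $\pi(p,q)$ meets $\gamma$, then all but $O(1)$ of its edges lie in three subpaths, each a vertical path of $T_u$ or $T_w$.
\end{observation}
\begin{proof}
Let $p'$ be the first point of $\pi(p,q)$ on $\gamma$, and let $y$ be the last bend before $p'$, if there is one. The path $\pi(p,p')$ lies in $\triangle(p,u,w)$, which meets $\partial P$ only along its three geodesics. As $y\in\partial P\setminus\gamma$, it lies on $\pi(p,u)$ or $\pi(p,w)$. So $\pi(p,y)$ is part of a geodesic to $u$ or $w$. The same argument applies from $q$. What remains is a subpath of $\gamma$, itself a geodesic to $u$, and at most two segments. Finally, consecutive bends of a geodesic to $u$ are child and parent in $T_u$, and likewise for $w$.
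\end{proof}

In each tree, group the edges by depth modulo $L$ and {\em mark} the smallest of the $L$ groups. Then $O(n/L)$ edges are marked, and every vertical path with $L$ edges contains a marked one. The {\em samples} are the following points of $\partial P$:
\begin{itemize}
\item $u$, $w$, and every $L$-th polygon vertex;
\item the endpoints of each marked edge, and the points where its two extensions first meet $\partial P$.
\end{itemize}
There are $O(1+n/L)$ samples, so we can find them by ray shooting and sort them along $\partial P$ in $O(n)$ time. They cut $U$ into {\em blocks}.

\begin{lemma}\label{lem:block}
Given a block $J$ and a site $s\in S_V$, we can cut $J$ into $O(L)$ pieces with site $s$ in $O(L)$ time.
\end{lemma}
\begin{proof}
Let $x,x'$ be the ends of $J$, and let $z$ be the junction of $\pi(s,x)$ and $\pi(s,x')$. We claim that $\pi(z,x)$ has $O(L)$ edges. Otherwise, by Observation~\ref{obs:trees}, it contains a marked edge, traversed from $y$ to $y'$ say, where $y'$ is a bend. Extend this edge beyond $y'$ until it first meets $\partial P$, at $e$. The chord $y'e$ cuts off a pocket of $P$, all of whose points are reached from $s$ through $y'$. Since $\pi(s,x)$ turns at $y'$, the point $x$ lies in the pocket and differs from $y'$ and $e$. Since $y'$ comes after $z$, the point $x'$ is outside the pocket. So $J$ contains $y'$ or $e$ in its interior. Both are samples, a contradiction. The same bound holds for $\pi(z,x')$.

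Hence $J$, $\pi(z,x)$, and $\pi(z,x')$ bound a weakly simple polygon $W$ with $O(L)$ vertices, which (T1) lists in $O(L)$ time. A geodesic from $s\in P_V$ to a point of $J$ meets $\pi(x,x')$. Before that it lies in $\triangle(s,x,x')$, and afterwards in the side of $\pi(x,x')$ bounded by $J$. These two regions together form $\pi(s,z)\cup W$. So the geodesic passes through $z$ and then stays in $W$. Applying (T2) to $z$ in $W$, and adding $d(s,z)$ to all distances, gives the pieces.
\end{proof}

\subsection{Proving Lemma~\ref{lem:boundary}}

For $x\in U\setminus\{w\}$, let $f(x)$ be the first site in the order of $S_V$ that is farthest from $x$. Let $f(w)$ be the last site of $S_V$. By Lemma~\ref{lem:monotone}, $f$ moves only forward as $x$ moves along $U$, and the distance matrix between the samples on $U\setminus\{w\}$ and $S_V$ is totally monotone. So (T4) finds $f$ at all samples with $O(n/L+m)$ distance queries. The {\em candidates} of a block from $x$ to $x'$ are the sites from $f(x)$ to $f(x')$. All blocks together have $O(n/L+m)$ candidates.

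In each block we compute the upper envelope of the candidates' distance functions, as one does for lines sorted by slope. We insert the candidates in order, and keep a stack of the sites on the envelope with their intervals. Let $t$ be the new candidate and $s$ the top of the stack. By Lemma~\ref{lem:monotone}, the points where $t$ is farther than $s$ form a suffix of the block (we ignore the point $w$). We find this suffix in $O(L)$ time by scanning the two lists of pieces from Lemma~\ref{lem:block} together. If it is empty, we discard $t$. If it covers the interval of $s$, we pop $s$ and repeat. Otherwise, or if the stack is empty, we push $t$.

Each comparison discards, pops, or pushes a candidate, so all blocks take $O((n/L+m)L)=O(n+mL)$ time. Lists of pieces are recomputed when needed. At the end of a block, we output the pieces of each surviving site, clipped to its interval. Since $f$ is monotone, each site has at most one interval on $U$. With $V$, this gives at most $2m$ changes of site.

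It remains to count the pieces. The polygon vertices, the samples, and the changes of site cut $U$ into $O(n+m)$ segments. On such a segment $xx'$, with site $s$, the paths from $s$ form a funnel. So the anchor changes only where an edge of $\pi(s,x)$ or $\pi(s,x')$, prolonged as far as possible within $P$, ends on $xx'$. By Observation~\ref{obs:trees}, all but $O(1)$ of these edges belong to $T_u$ or $T_w$. The prolongations of all tree edges have only $O(n)$ endpoints in total. Hence there are $O(n+m)$ pieces, and the space is $O(n+m)$. This completes the proof of Lemma~\ref{lem:boundary}.

\paragraph{Remark.}
The two parts of the proof are independent. Section~\ref{sec:boundary} replaces the boundary algorithm that \cite{Wang} takes from~\cite{OBA}. Section~\ref{sec:algo} replaces the center computation, the three-site query, and the reconstruction of the edges.

\end{document}
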